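\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\wg}{\widehat{\fg}}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\tph}{\widetilde{\Phi}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Modified characters of superconformal algebras and lattice sums}
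\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}

\section*{Abstract}
Kac and Wakimoto found families of modules over the $N=3$, $N=4$ and big $N=4$
superconformal algebras for which the span of the modified characters and
supercharacters is stable under $SL_2(\ZZ)$. We give a short proof of this
theorem, by one method for all three algebras. The modified mock theta function,
evaluated at $M\tau$, is a sum of translates of one modular invariant Gaussian
kernel over a lattice of index $M$ in $\ZZ^2$. The transformation $S$ only
replaces this lattice by another one, and all the characters inherit their
transformation laws from this fact. No property of mock theta functions is
assumed. In the $N=4$ case the proof also removes the requirement that the
denominator of the level be odd.

\section{Introduction}

Let $\fg$ be one of the Lie superalgebras $spo_{2|3}$, $ps\ell_{2|2}$,
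$D(2,1;a)$, and let $\wg$ be its affinization. The quantum Hamiltonian reduction
(QHR) \cite{KRW03}, \cite{KW05} turns a highest weight $\wg$-module $L(\La)$ into
a Neveu-Schwarz module $H(\La)$ and a Ramond module $H^\tw(\La)$ over the minimal
$W$-algebra of $\fg$. These $W$-algebras are called the $N=3$, $N=4$ and big
$N=4$ superconformal algebras respectively. For atypical $\La$ the characters
involve mock theta functions, and in general they are not modular.

The main theorem of Kac and Wakimoto \cite{KW} says that, once Zwegers'
correction \cite{Z} is added, the characters and supercharacters of the following
three families span $SL_2(\ZZ)$-invariant spaces. Here $n,M,n_2,n_3$ are positive
integers and $K$ is the level.
\begin{itemize}
\item[] $N=3$: $K=-\frac{n}{4M}-\frac12$, with $M$ odd and coprime to $n$
(\cite{KW}, Theorem 4.12);
\item[] $N=4$: $K=-\frac{n}{M}$, with $\gcd(M,2n)=1$ if $n>1$
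(\cite{KW}, Theorems 9.7 and 9.8);
\item[] big $N=4$: $a=-\frac{n_3}{n_2+n_3}$, $K=-\frac{n_2n_3}{n_2+n_3}$
(\cite{KW}, Proposition 11.11(c) and Remark 11.12, and Corollary 10.22 for the
$\wg$-modules themselves).
\end{itemize}
The $N=2$ families mentioned in \cite{KW} are recalled there from \cite{KW14},
\cite{KW15}, and are not treated here.

The proof in \cite{KW} has three layers. The modularity of the modified mock
theta function $\tph$ is quoted from \cite{Z}, \cite{KW15}, where it is obtained
from difference equations and a uniqueness argument. A further theorem of
\cite{KW15} gives the transformation of the translates of $\tph(M\tau,z)$.
Finally, the characters and their transformations are computed separately for
each type of weight, each sector and each algebra. Wakimoto's later papers
\cite{W22}, \cite{W23} on these characters quote the same transformation laws.

We replace the first two layers by one Poisson summation and one sum of roots of
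unity. For $\kappa=n/M$ there is an elementary function $g$, invariant under
$SL_2(\ZZ)$, whose translates $g_{r,l}$ are permuted by this group, and such that
the basic modified mock theta function is
\[
F_1(\tau,z):=\tph_1^{[n;s]}(M\tau,z)=\sum_{r\in M\ZZ,\ l\in\ZZ}g_{r,l}(\tau,z).
\]
Therefore $F_1|S$ is the same sum over $r\in\ZZ$, $l\in M\ZZ$, which is visibly a
linear combination of translates of $F_1$. The third layer shrinks because
passing to an admissible level, to a character, to the Ramond sector and to the
QHR are all translations. One has only to add up the translation vectors and see
which points occur.

The representation of Zwegers' function as a Gaussian lattice sum is due to
Eguchi and Sugawara \cite{ES14}. They also used sums over cosets of sublattices,
and finite Fourier transforms between them, for the $N=2$ characters of the
$SL(2)/U(1)$ supercoset. We include a proof of the version that we need. The
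translation operators are classical \cite{KP84}. The families of weights, and the
idea of filling a fundamental domain with their labels, come from \cite{KW}. The
contribution of this note is the deduction of the whole theorem from the lattice
sum.

We use the same input from representation theory as \cite{KW}, namely the three
character formulas stated in Section 2. The first of them is conjectural in
general; see \cite{GK15} for the known cases. The modified characters are
\emph{defined} in \cite{KW} by inserting $\tph$ into these formulas, so the
theorem is an unconditional statement about explicit functions, and this is the
statement we prove. Apart from these definitions, we use only the classical
transformation laws of theta functions.

Section 1 contains all the analysis. The three parts of the theorem are Theorems
\ref{thN3}, \ref{thN4} and \ref{thbig}. In Theorem \ref{thN4} we need only
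$\gcd(M,n)=1$.

\section{A lattice sum and its transformation properties}

Put $e(x)=e^{2\pi ix}$, $q=e(\tau)$, where $\Im\tau>0$. We write $f\doteq f'$ if
$f$ is a non-zero constant multiple of $f'$. Let $Q$ be a quadratic form on
$\CC^d$, and let $\pr ab=Q(a+b)-Q(a)-Q(b)$. On functions $f(\tau,z)$,
$z\in\CC^d$, define the translations by $a,b\in\RR^d$ and the modular action of
weight $\mu$:
\begin{align*}
(t_{a,b}f)(\tau,z)&=e\big(Q(a)\tau+\pr az\big)\,f(\tau,z+a\tau+b),\\
(f|_\mu S)(\tau,z)&=\tau^{-\mu}e\big(-Q(z)/\tau\big)\,f(-1/\tau,z/\tau),\qquad
(f|T)(\tau,z)=f(\tau+1,z).
\end{align*}
For $\mu\in\ZZ$ the last two formulas generate the usual action of $SL_2(\ZZ)$ of
weight $\mu$ and index $Q$. Substitution gives
\begin{equation}\label{rules}
\begin{gathered}
t_{a,b}\,t_{a',b'}=e(\pr{a'}b)\,t_{a+a',b+b'},\\
(t_{a,b}f)|_\mu S=e(-\pr ab)\,t_{b,-a}(f|_\mu S),\qquad
(t_{a,b}f)|T=e(Q(a))\,t_{a,a+b}(f|T).
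\end{gathered}
\end{equation}

Let $\Theta_{j,n}(\tau,u)=\sum_{k\in j+2n\ZZ}q^{k^2/4n}e(ku/2)$ for $j\in\ZZ$.
With $Q=nu^2/4$ we have
\begin{equation}\label{theta}
\Theta_{j,n}(\tau,-u)=\Theta_{-j,n}(\tau,u),\qquad
t_{a,b}\Theta_{j,n}=e(jb/2)\,\Theta_{j+na,n}\quad(na,nb\in\ZZ).
\end{equation}
It is classical that the span of the $\Theta_{j,n}$ is stable under $|_{1/2}S$
and $|T$, and that the four Jacobi functions (with $Q=u^2/2$) and the Dedekind
function satisfy
\begin{equation}\label{jacobi}
\begin{gathered}
\vartheta_{jk}|_{1/2}S=(-i)^{jk+1/2}\vartheta_{kj},\qquad
\vartheta_{0k}|T=\vartheta_{0,1-k},\qquad
\vartheta_{1k}|T=e(\tfrac18)\vartheta_{1k},\\
\eta|_{1/2}S=(-i)^{1/2}\eta,\qquad \eta|T=e(\tfrac1{24})\eta ;
\end{gathered}
\end{equation}
see \cite{KP84}, \cite{Mu}.

For $n\in\ZZ_{>0}$, $s\in\ZZ$ and $z=(z_1,z_2)$, the mock theta function and its
modification are
\begin{align*}
\Phi_1^{[n;s]}(\tau,z)&=\sum_{j\in\ZZ}q^{nj^2}e(nj(z_1+z_2))\,
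\frac{e(s(z_1+j\tau))}{1-e(z_1+j\tau)},\\
\tph_1^{[n;s]}(\tau,z)&=\Phi_1^{[n;s]}(\tau,z)-\half\sum_{k\in\ZZ}c_k\,
q^{-k^2/4n}e\big(k(z_1-z_2)/2\big)\,\Theta_{k,n}(\tau,z_1+z_2),
\end{align*}
where
\[
c_k=\operatorname{sgn}(k-s+\half)-E\big((k-x)\sqrt Y\big),\quad
Y=\frac{\Im\tau}{n},\quad x=\frac{\Im(z_1-z_2)}{Y},\quad
E(v)=2\int_0^ve^{-\pi w^2}dw.
\]
Let $\Phi^{[n;s]}(\tau,z)=\Phi_1^{[n;s]}(\tau,z_1,z_2)-\Phi_1^{[n;s]}(\tau,-z_2,-z_1)$,
and define $\tph^{[n;s]}$ from $\tph_1^{[n;s]}$ in the same way. Grouping the
terms by $k$ modulo $2n$ gives the definition (1.11), (1.12) of \cite{KW}.

For the rest of this section fix coprime positive integers $n,M$, and let
\[
\kappa=n/M,\qquad Q(z)=\kappa z_1z_2,\qquad
F_1(\tau,z)=\tph_1^{[n;s]}(M\tau,z),\qquad F(\tau,z)=\tph^{[n;s]}(M\tau,z).
\]
We write $z^*=(z_2,z_1)$. Introduce the kernel and its translates
\[
g(\tau,z)=\frac{i}{2\pi z_1}
\exp\Big(-\frac{\pi\kappa}{\Im\tau}\,z_1(\bar z_1+z_2-\bar z_2)\Big),\qquad
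g_{r,l}=t_{(r,0),(l,0)}\,g .
\]
The function $g$ is odd in $z$. It is fixed by $t_{(0,a),(0,b)}$ for all real
$a,b$, because $z_2-\bar z_2$ increases by $2ia\Im\tau$. It is fixed by $T$, and
by $|_1S$ because $\Im(-1/\tau)=\Im\tau/|\tau|^2$ and
$\bar\tau/\tau=1-2i\Im\tau/\tau$. Hence \eqref{rules} gives
\begin{equation}\label{kernel}
g_{r,l}|_1S=g_{l,-r},\qquad g_{r,l}|T=g_{r,r+l},\qquad
t_{a,b}\,g_{r,l}=e\big(\kappa(rb_2-a_2(l+b_1))\big)\,g_{r+a_1,\,l+b_1}.
\end{equation}
Also $|g_{r,l}|=O(e^{-\epsilon(r^2+l^2)})$ for some $\epsilon>0$, locally
uniformly off the poles, so all sums of the $g_{r,l}$ below converge absolutely.

\begin{lemma}[cf.\ \cite{ES14}]\label{lattice}
$F_1=\sum_{r\in M\ZZ,\ l\in\ZZ}g_{r,l}$.
\end{lemma}

\begin{proof}
Take $Y$, $x$, $c_k$ at the point $(M\tau,z)$, so that $Y=\Im\tau/\kappa$. Then
\[
g(\tau,z_1+\lambda,z_2+\lambda)=\phi(z_1+\lambda)\quad(\lambda\in\CC),\qquad
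\text{where }\ \phi(w)=\frac{i}{2\pi w}\,e^{-\pi w^2/Y}e(xw).
\]
For $\Im w>0$, Poisson summation gives $\sum_l\phi(w+l)=\sum_kI(k-x)e(kw)$, where
\[
I(v)=\frac{i}{2\pi}\int_{\RR+i}e^{-\pi w^2/Y}e(-vw)\,\frac{dw}{w}.
\]
We have $I(-\infty)=0$, and $I'(v)=\sqrt Ye^{-\pi Yv^2}$ is a Gaussian integral.
So $2I(v)=1+E(v\sqrt Y)$, and
\[
\sum_{l\in\ZZ}\phi(w+l)=\frac{e(sw)}{1-e(w)}-\half\sum_{k\in\ZZ}c_k\,e(kw).
\]
Since $|c_k|\le e^{-\pi Y(k-x)^2}$ for large $|k|$, the last series is entire, and
the identity holds for all $w\notin\ZZ$. Put $w=z_1+r\tau$, multiply by
$q^{\kappa r^2}e(\kappa r(z_1+z_2))$, and sum over $r\in M\ZZ$. On the right the
double series converges absolutely, since $k^2/\kappa+2kr+2\kappa r^2$ is
positive definite, and completing the square in $r$ gives the definition of
$\tph_1^{[n;s]}(M\tau,z)$. On the left the general term is $t_{(r,r),(l,l)}g$,
which equals $e(-\kappa rl)g_{r,l}=g_{r,l}$ by \eqref{kernel}.
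\end{proof}

In particular $F_1$ and $F$ do not depend on $s$. For $a,b\in\RR^2$ let
$\Psi_{a,b}=t_{a,b}F$. The function denoted
$\widetilde\Psi^{[M,n,s;\ep]}_{j,k;\ep'}$ in \cite{KW} is $\Psi_{(j,k),(\ep,\ep)}$.

\begin{proposition}\label{key}
\begin{enumerate}
\item[(a)] $F(\tau,z^*)=F(\tau,z)=-F(\tau,-z)$. Both $F_1$ and $F$ are fixed by
$t_{a,b}$ for $a\in M\ZZ^2$, $b\in\ZZ^2$. Hence $\Psi_{a,b}$ depends only on $b$
modulo $\ZZ^2$ and, up to a non-zero factor, only on $a$ modulo $M\ZZ^2$.
\item[(b)] For all $a,b\in\RR^2$,
\begin{equation}\label{ST}
\Psi_{a,b}|_1S=\frac1M\sum_{c\in(b+\ZZ^2)/M\ZZ^2}e(-\pr ac)\,\Psi_{c,-a},\qquad
\Psi_{a,b}|T=e(Q(a))\,\Psi_{a,a+b}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Since $g_{r,l}(\tau,-z)=-g_{-r,-l}(\tau,z)$, the function $F_1$ is odd, so that
$F(\tau,z)=F_1(\tau,z)+F_1(\tau,z^*)$. Claim (a) and the equality $F|T=F$ now
follow from Lemma \ref{lattice} and \eqref{kernel}. Next, by \eqref{kernel} again,
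\[
\frac1M\sum_{c\in\ZZ^2/M\ZZ^2}t_{c,0}F_1
=\sum_{r,l\in\ZZ}\Big(\frac1M\sum_{c_2\in\ZZ/M\ZZ}e(-nc_2l/M)\Big)g_{r,l}
=\sum_{r\in\ZZ,\ l\in M\ZZ}g_{r,l}=F_1|_1S,
\]
where the middle step uses $\gcd(n,M)=1$. Both $|_1S$ and the sum of translations
on the left commute with $z\mapsto z^*$. So the same identity holds for $F$.
This is \eqref{ST} for $a=b=0$, and \eqref{rules} gives the general case.
\end{proof}

Let $D=\frac1{2\pi i}(\partial_{z_1}-\partial_{z_2})$ (Wirtinger derivatives), and
put
\[
\psi^{(0)}_{a,b}(\tau,u)=\Psi_{a,b}(\tau,u,u),\qquad
\psi^{(1)}_{a,b}(\tau,u)=(D\Psi_{a,b})(\tau,u,u).
\]

\begin{lemma}\label{diag}
For $p=0,1$ we have $\psi^{(p)}_{a^*,b^*}=(-1)^p\psi^{(p)}_{a,b}$. The functions
$\psi^{(p)}_{a,b}$ depend on $a,b$ as in Proposition \ref{key}(a), and they
satisfy \eqref{ST} with weight $1+p$ and index $\kappa u^2$.
\end{lemma}

\begin{proof}
We have $\Psi_{a^*,b^*}(\tau,z)=\Psi_{a,b}(\tau,z^*)$. Moreover
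$D(f|_1S)=(Df)|_2S+\kappa\tau^{-1}(z_1-z_2)\,f|_1S$, and the last term vanishes
for $z_1=z_2$.
\end{proof}

\section{Character formulas for $\wg$-modules and for their QHR}

Here we restate the definitions of \cite{KW} in terms of the operators $t_{a,b}$.
Let $\theta$ be the highest root of $\fg$, with $(\theta|\theta)=2$, and let
$\al_0=\delta-\theta$. A function of level $k$ on $\widehat\fh$ is regarded as a
function of $(\tau,z)$, $z\in\fh$, by evaluating it at $2\pi i(-\tau\La_0+z)$,
and we attach to it the form $Q(z)=\frac k2(z|z)$. Then $e^{-\delta}=q$, and the
translation $t_a$ of the affine Weyl group acts as $t_{a,0}$. For $\La$ of level
$K$, let $A_\La=\widehat R^-\ch^-_\La$ be the numerator of the normalized
supercharacter of $L(\La)$. It has level $K+h^\vee$.

\medskip\noindent
\emph{Integrable modules.} Let $\widehat W_0$ be generated by the reflections in
$\al_i$ and $\delta-\al_i$, where $\al_i$ runs over the even simple roots of
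$\fg$. Its translations are the $t_a$ with $a\in\sum_i\ZZ\al_i^\vee$. Each weight
$\La$ for which these roots are integrable will be given together with a set
$\cT$ of isotropic roots. With $\lambda=(\La+\widehat\rho)|_\fh$, put
\begin{equation}\label{KWformula}
\sigma_\La=\frac{q^{|\lambda|^2/2(K+h^\vee)}\,e((\lambda|z))}
{\prod_{\al\in\cT}(1-e^{-\al})},\qquad
B_\La=\sum_{w\in\widehat W_0}\det(w)\,w\sigma_\La .
\end{equation}
The Kac-Wakimoto formula reads $A_\La\doteq B_\La$ if neither $\theta$ nor
$\al_0$ is integrable for $L(\La)$. If $\gamma\in\{\theta,\al_0\}$ is integrable,
it reads $A_\La\doteq B_\La\pm r_\gamma B_\La$, with the plus sign only for
$\gamma=\theta$, $\fg=spo_{2|3}$. Such a $\gamma$ satisfies
$(\La|\gamma)\in\ZZ_{\ge0}$. For $ps\ell_{2|2}$ the formula is taken in \cite{KW}
to be $A_\La=B_\La$.

\medskip\noindent
\emph{Admissible modules.} Let $\La^0$ be such a weight, of level $m$, and let
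$K+h^\vee=(m+h^\vee)/M$. For the pairs $(\beta,w)$ listed below, where
$\beta\in\fh$ and $w\in\{1,r_{\al_2}\}$, the weight
$\La=t_\beta w(\La^0+\widehat\rho-(M-1)(K+h^\vee)\La_0)-\widehat\rho$ has
\begin{equation}\label{adm}
A_\La(\tau,z)=t_{\beta,0}\big[A_{\La^0}(M\tau,w^{-1}z)\big].
\end{equation}
The numerators $A_{\La^0}$ and their modifications change sign under
$r_{\al_2}$, so $w$ contributes only a sign.

\medskip\noindent
\emph{QHR.} Let $\gamma=\theta,\ \al_2,\ \al_3$ in the $N=3$, $N=4$, big $N=4$
cases respectively, and let $\xi=\half\gamma^\vee$. Up to a constant, $t_{0,\xi}$
takes supercharacters to characters. The Ramond twist is
$f\mapsto t_{\xi,0}(f\circ r_\gamma)$, and the QHR applies $t_{-\theta/2,0}$ to the
numerator and restricts it to $\theta^\perp$. We label the \emph{sectors} by pairs
$(\ep,\ep')$, with $\ep=\half$ for characters, $\ep=0$ for supercharacters,
$\ep'=\half$ for $H(\La)$, and $\ep'=0$ for $H^\tw(\La)$. The (super)character in
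the sector $(\ep,\ep')$ is thus $A_\La^{\ep,\ep'}/R^{\ep,\ep'}$, where
\begin{equation}\label{QHR}
A_\La^{\ep,1/2}\doteq\big(t_{-\theta/2,\,2\ep\xi}\,A_\La\big)\big|_{\theta^\perp},
\qquad
A_\La^{\ep,0}\doteq\big(t_{\xi-\theta/2,\,2\ep\xi}\,(A_\La\circ r_\gamma)\big)
\big|_{\theta^\perp}.
\end{equation}
The sector $(0,0)$ is absent for $N=3$. With $\vartheta=\vartheta_{1-2\ep',1-2\ep}$
and $\tau$ suppressed, the denominators $R^{\ep,\ep'}$ are (for $N=3$, up to a
constant factor)
\[
\begin{array}{c|c|c|c}
 & N=3 & N=4 & \text{big }N=4\\ \hline
\rule[-3.2ex]{0pt}{7.5ex}R^{\ep,\ep'}
&\dfrac{\eta^{5/2}\,\vartheta_{11}(u)}{\vartheta(0)^{1/2}\,\vartheta(u)}
&\dfrac{\eta^3\,\vartheta_{11}(2u)}{\vartheta(u)^2}
&\dfrac{\eta^3\,\vartheta_{11}(y_2)\,\vartheta_{11}(y_3)}
{\vartheta(\frac{y_2+y_3}2)\,\vartheta(\frac{y_2-y_3}2)}\\ \hline
\rule{0pt}{2.8ex}\text{weight, index}&1,\ \ 0&1,\ \ u^2&
\frac32,\ \ \frac14(y_2^2+y_3^2)
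\end{array}
\]
By \eqref{jacobi}, with the indicated weights and indices,
\begin{equation}\label{den}
R^{\ep,\ep'}|S\doteq R^{\ep',\ep},\qquad
R^{\ep,\ep'}|T\doteq R^{|\ep-\ep'|,\ep'}.
\end{equation}

The \emph{modified} (super)characters are obtained by expressing $B_\La$ through
$\Phi$ or $\Phi_1$, in the way shown in each section below, and replacing these
by $\tph$ or $\tph_1$ in all the formulas above. We denote the modified
numerators by $\widetilde A$.

\section{QHR of $\widehat{spo}_{2|3}$-modules and the $N=3$ family}

Here $(\al_1|\al_1)=0$, $(\al_1|\al_2)=-(\al_2|\al_2)=\half$,
$\theta=2\al_1+2\al_2$, and $\widehat\rho=\half(\La_0-\al_1)$. Let
$m=-\frac{n+2}4$, so that $K=-\frac n{4M}-\frac12$ and the central charge is
$C=\frac{3n}{2M}-\frac12$. We use the coordinates
$z=-2z_1(\al_1+2\al_2)+2z_2\al_1$ and put $h=(\half,\half)$. Then $Q=nz_1z_2$ for
weights of level $m$, $Q=\kappa z_1z_2$ for weights of level $K$, and
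\begin{gather*}
(\al_1|z)=-2z_1,\qquad(\al_1+2\al_2|z)=2z_2,\\
\al_2^\vee=2h,\qquad\theta=(-\half,\half),\qquad r_{\al_2}z=-z^*,\qquad
r_\theta z=z^*.
\end{gather*}
The coordinate on $\theta^\perp$ is $z=uh$. The weights $\La^0$ are, for $s=0,1$,
\begin{align*}
\La_s&=m\La_0-\tfrac s2\al_1,&&\cT=\{\al_1\},\\
\dot\La_s&=m\La_0+(m+1)\al_1-(m+\tfrac s2)(\al_1+2\al_2),&&\cT=\{\al_0+\al_1\}.
\end{align*}

\begin{lemma}\label{N3num}
$A_{\La_s}\doteq(1-(-1)^st_{0,h})\,\Phi^{[n;s+1]}$ and
$A_{\dot\La_s}\doteq t_{h,0}A_{\La_s}$.
\end{lemma}

\begin{proof}
By \eqref{KWformula},
\begin{gather*}
\sigma_{\La_s}=\frac{e((s+1)z_1)}{1-e(2z_1)}
=\half\big(1-(-1)^st_{0,h}\big)\frac{e((s+1)z_1)}{1-e(z_1)},\\
\sigma_{\dot\La_s}=t_{h,0}\frac{e((1-s)z_2)}{1-e(2z_2)}
=-t_{h,0}(\sigma_{\La_s}\circ r_{\al_2}).
\end{gather*}
Summing over $\widehat W_0$, which $t_{h,0}$ normalizes, gives the two formulas
with $B$ in place of $A$. We have $(\La_s|\theta)=-\frac s2$ and
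$(\dot\La_s|\theta)=1-\frac s2$, and $m\le-\frac34$. So $\al_0$ is never
integrable, and $\theta$ can be integrable only for $s=0$. In that case
$\sigma_{\La_s}$ is odd in $z$. Hence $r_\theta=-r_{\al_2}$ fixes $B_{\La_s}$, and
also $t_{h,0}B_{\La_s}$. Thus $A\doteq B$ in all cases.
\end{proof}

Let $M$ be odd. The admissible weights of \cite{KW} have
$\beta=(\frac{k_1}2,-\frac{k_1}2-k_2)$, $w=1$ (types I, I$'$), or
$\beta=(\frac{k_1}2+k_2,-\frac{k_1}2)$, $w=r_{\al_2}$ (types III, III$'$), where
the integers $k_1,k_2$ satisfy
\begin{align*}
\text{I (resp.\ III)}:&\quad k_1\ge0,\quad k_2\ge0\ (\text{resp.}\ \ge1),\quad
2(k_1+k_2)<M;\\
\text{I$'$ (resp.\ III$'$)}:&\quad k_1\le0\ (\text{resp.}\ <0),\quad
k_1+k_2\ge0,\quad k_1+2k_2<M\ (\text{resp.}\ \le M).
\end{align*}
The principal types I, III are used with $\La_s$ and $\dot\La_s$, and the
non-principal types I$'$, III$'$ with $\La_s$ only. Put
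\[
X_\ep=\{a\in\RR^2\mid a_1+a_2\in\ZZ,\ a_1-a_2\in\ep+\ZZ\}
=\ep\theta+\{0,h\}+\ZZ^2 .
\]
Then $\beta$ runs, in the principal and non-principal cases respectively, over
\begin{align*}
\cP&=\{\beta\in X_0\mid\beta_2\le0\le\beta_1,\ \beta_1-\beta_2<\tfrac M2\},\\
\cP'&=\{\beta\in X_0\mid-\tfrac M2<\beta_2\le\beta_1\le0\ \text{ or }\
0<\beta_2\le\beta_1\le\tfrac M2\}.
\end{align*}

\begin{lemma}\label{cover}
Using translations from $M\ZZ^2$ and the map $a\mapsto a^*$, every
$a\in X_{\ep'}$ can be moved into the set
$\big(\cP\cup\cP'\cup(\cP+Mh)\big)-\ep'\theta$.
\end{lemma}

\begin{proof}
We may assume that $-\frac M2<a_2\le a_1\le\frac M2$. Let $\beta=a+\ep'\theta\in X_0$.
If $\ep'=\half$, then $a_1,a_2\in\frac14+\frac12\ZZ$, $a_1-a_2\ge\frac12$ and
$\beta=(a_1-\frac14,a_2+\frac14)$. So for both values of $\ep'$ we have
$a_2\le\beta_2\le\beta_1\le a_1$. Hence $\beta\in\cP'$ if $a_1\le0$ or $a_2>0$.

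Now let $a_2\le0<a_1$. If $a_1-a_2\le\frac M2$, then $\beta\in\cP$ (for $\ep'=0$
because $M$ is odd). Otherwise the point $a'=(a_2+\frac M2,\,a_1-\frac M2)$ of
$X_{\ep'}$ satisfies $a'_2\le0<a'_1$ and $a'_1-a'_2<\frac M2$. So
$a'\in\cP-\ep'\theta$, and $a'+Mh=a^*+(M,0)$.
\end{proof}

\begin{theorem}\label{thN3}
Let $M$ be odd and coprime to $n$. Let $V$ be the span of the modified characters
and supercharacters of the modules $H(\La)$ and the modified characters of the
modules $H^\tw(\La)$, for all the admissible weights $\La$ listed above.
\begin{enumerate}
\item[(a)] In each sector $(\ep,\ep')\neq(0,0)$, the modified numerators have the
same span as the functions $\psi^{(0)}_{a,b}(\tau,u/2)$ with $a\in X_{\ep'}$,
$b\in X_\ep$.
\item[(b)] The space $V$ is $SL_2(\ZZ)$-invariant for the action of weight $0$
and index $\frac16(C+\frac12)u^2$. The span of the numerators is invariant for
the action of weight $1$ and the same index.
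\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{N3num} and \eqref{adm},
$\widetilde A_\La\doteq t_{\beta,0}(1-(-1)^st_{0,h})F$ if $\La^0=\La_s$. If
$\La^0=\dot\La_s$, then $\beta$ is replaced by $\beta+Mh$. Since $r_\theta$ is the
identity on $\theta^\perp$, formula \eqref{QHR} amounts to applying
$t_{-\ep'\theta,\pm\ep\theta}$ and restricting to $z=uh$. Hence the two
numerators with $s=0,1$ have the same span as the $\psi^{(0)}_{a,b}(\tau,u/2)$,
$b\in X_\ep$, where $a=\beta-\ep'\theta$ (resp.\ $\beta+Mh-\ep'\theta$). By Lemma
\ref{diag} this span does not change if $a$ is translated by $M\ZZ^2$ or replaced
by $a^*$. So (a) follows from Lemma \ref{cover}.

We have $X_\ep+\ZZ^2=-X_\ep=X_\ep$ and $X_\ep+X_{\ep'}=X_{|\ep-\ep'|}$. Therefore,
by \eqref{ST}, $S$ maps the numerators of the sector $(\ep,\ep')$ into the span of
those of $(\ep',\ep)$, and $T$ maps them into the span of those of
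$(|\ep-\ep'|,\ep')$. The weight is $1$ and the index is
$\kappa u^2/4=\frac16(C+\frac12)u^2$. Comparing with \eqref{den} proves (b).
\end{proof}

\begin{remark}
The functions in (a) are, up to non-zero factors, the functions (4.14) of
\cite{KW}. Theorem 4.12 there is stated with weight $1$, that is, for the
numerators. For $n=1$ no modification takes place, since
$\Theta_{k,1}=\Theta_{-k,1}$ gives $\tph^{[1;s]}=\Phi^{[1;s]}$.
\end{remark}

\section{QHR of $\widehat{ps\ell}_{2|2}$-modules and the $N=4$ family}

Here $\al_1=\al_3$ on $\fh$, $(\al_1|\al_1)=0$, $(\al_1|\al_2)=1$,
$(\al_2|\al_2)=-2$, $\theta=2\al_1+\al_2$, and $\widehat\rho=-\al_1$. Let $m=-n$,
so that $K=-\kappa$ and the central charge is $C=6(\kappa-1)$. In the coordinates
$z=(z_2-z_1)\al_1-z_1\al_2$ we have $Q=\kappa z_1z_2$ at level $K$, and
\[
(\al_1|z)=-z_1,\qquad\al_2^\vee=2\xi=(1,1),\qquad\theta=(-1,1),\qquad
r_{\al_2}z=-z^*.
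\]
The coordinate on $\theta^\perp$ is $z=(u,u)$. The weights $\La^0$ are
$-n\La_0-s\al_1$, $s=0,1,\dots,n$, with $\cT=\{\al_1,\al_3\}$. Thus
\[
\sigma_{\La^0}=\frac{e((s+1)z_1)}{(1-e(z_1))^2}=(D-s)\,\frac{e(sz_1)}{1-e(z_1)}.
\]
Since $D$ commutes with $\widehat W_0$, we get $A_{\La^0}=(D-s)\Phi^{[n;s]}$.

The admissible weights of \cite{KW} have $\beta=(k_1,-k_1-k_2)$, $w=1$, $k_2\ge0$
(type I), or $\beta=(k_1+k_2,-k_1)$, $w=r_{\al_2}$, $k_2\ge1$ (type III), where
$k_1\ge0$ and $2k_1+k_2<M$. So $\beta$ runs over the set
\[
\cP=\{\beta\in\ZZ^2\mid\beta_2\le0\le\beta_1,\ \beta_1-\beta_2<M\},
\]
which is stable under $r_{\al_2}$. For $p=0,1$ and $a\in(\ep'+\ZZ)^2$ put
\[
\chi^{(p)}_{a;\ep}=\psi^{(p)}_{a,(\ep,\ep)}\big/R^{\ep,\ep'},\qquad
\Omega_{\ep'}=\{a\in(\ep'+\ZZ)^2\mid0<a_1\le a_2\le M\}.
\]
Let $V^{(p)}$ be the span of the $\chi^{(p)}_{a;\ep}$ over all sectors. By Lemma
\ref{diag} it suffices to take $a\in\Omega_{\ep'}$.

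\begin{theorem}\label{thN4}
Let $M$ and $n$ be coprime. Let $V$ be the span of the modified characters and
supercharacters of the modules $H(\La)$ and $H^\tw(\La)$, for all the admissible
weights $\La$ listed above.
\begin{enumerate}
\item[(a)] With index $Cu^2/6$, we have
\begin{align*}
\chi^{(p)}_{a;\ep}\big|_pS&=-\frac{(-1)^{(1-2\ep)(1-2\ep')}}{M}
\sum_{c\in(\ep+\ZZ)^2/M\ZZ^2}e\big(-\kappa(a_1c_2+a_2c_1)\big)\,\chi^{(p)}_{c;\ep'},\\
\chi^{(p)}_{a;\ep}\big|T&=e(\kappa a_1a_2-\ep'/2)\,\chi^{(p)}_{a;|\ep-\ep'|}.
\end{align*}
\item[(b)] $V=V^{(0)}\oplus V^{(1)}$. Hence $V$ is $SL_2(\ZZ)$-invariant, the
group acting on $V^{(p)}$ with weight $p$ and index $Cu^2/6$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{jacobi}, the constants in \eqref{den} are $-(-1)^{(1-2\ep)(1-2\ep')}$
and $e(\ep'/2)$. So (a) is Lemma \ref{diag} divided by \eqref{den}.

By \eqref{adm}, $\widetilde A_\La\doteq t_{\beta,0}(D-s)F$. By \eqref{QHR}, the
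numerator in the sector $(\ep,\ep')$ is a non-zero multiple of the restriction of
$t_{a,(\ep,\ep)}(D-s)F$, where $a=\beta+(\half,-\half)$ if $\ep'=\half$, and
$a=r_{\al_2}\beta+(1,0)$ if $\ep'=0$. Since
$t_{a,b}D=(D+\kappa(a_1-a_2))t_{a,b}$, the modified (super)character is a
non-zero multiple of
\begin{equation}\label{N4char}
\chi^{(1)}_{a;\ep}+\big(\kappa(a_1-a_2)-s\big)\chi^{(0)}_{a;\ep}.
\end{equation}
The values $s=0,1$ yield both $\chi^{(0)}_{a;\ep}$ and $\chi^{(1)}_{a;\ep}$. As
$\beta$ runs over $\cP$, the point $a$ runs over all elements of $(\ep'+\ZZ)^2$
with $a_2\le0<a_1\le a_2+M$. So $a+(0,M)$ runs over $\Omega_{\ep'}$, and
$V=V^{(0)}+V^{(1)}$.

By (a), some power $T^k$, $k>0$, acts trivially on both spaces. Then so does
$ST^{-k}S^{-1}=\left(\begin{smallmatrix}1&0\\k&1\end{smallmatrix}\right)$. A
function $f$ in the intersection is fixed by this matrix in weights $0$ and $1$,
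so $f=(k\tau+1)f$ and $f=0$.
\end{proof}

\begin{remark}
To write the first formula of (a) as a sum over $\Omega_\ep$, as in \cite{KW},
Theorem 9.8, combine the terms $c$ and $c^*$ by Lemma \ref{diag}. With
$\varphi_\pm=\pi\kappa(a_1\pm a_2)(c_1\pm c_2)$, the exponential is then replaced
by $(2-\delta_{c_1,c_2})e^{-i\varphi_+}\cos\varphi_-$ if $p=0$, and by
$2ie^{-i\varphi_+}\sin\varphi_-$ if $p=1$.
\end{remark}

\section{QHR of $\widehat D(2,1;a)$-modules and the big $N=4$ family}

Let $n_2,n_3$ be positive integers, $\nu=n_2+n_3$, $\fg=D(2,1;-n_3/\nu)$, and
$K=-n_2n_3/\nu$. (In the notation of \cite{KW}, $n_2=nq$ and $n_3=np$.) The roots
$\al_2$, $\al_3$ and $\theta=2\al_1+\al_2+\al_3$ are mutually orthogonal,
$(\al_2|\al_2)=-2n_3/\nu$, $(\al_3|\al_3)=-2n_2/\nu$, and $\widehat\rho=-\al_1$.
Write $r_i=r_{\al_i}$, $x=-(\theta|z)$, $y_i=(\al_i|z)$, and use the coordinates
\[
z_0=y_2+\tfrac{n_3}\nu x,\qquad z_1=\half(y_3+y_2+x),\qquad z_2=\half(y_3-y_2-x).
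\]
Then $Q=\frac14(Kx^2+n_2y_2^2+n_3y_3^2)=\frac\nu4z_0^2+n_3z_1z_2$,
$(\al_1|z)=-z_1$, and
\begin{gather*}
\al_2^\vee=(2,1,-1),\qquad\al_3^\vee=(0,1,1),\qquad\theta=(-2n_3/\nu,-1,1),\\
r_3z=(z_0,-z_2,-z_1),\qquad r_\theta r_2z=(-z_0,z_2,z_1).
\end{gather*}
We apply Section 1 to the variables $z_1,z_2$, with $n=n_3$ and $M=1$.

Let $\La_{m_2,m_3}$ be the weight of level $K$ with $(\La|\al_1)=0$ and
$(\La|\al_i^\vee)=m_i$ for $i=2,3$, and let $\cT=\{\al_1\}$. For a reflection $r$
put $r.\La=r(\La+\widehat\rho)-\widehat\rho$, with the set $r\cT$. The four
families of \cite{KW} are:
\begin{itemize}
\item[] $\La_{m_2,m_3}$ with $0\le m_i<n_i$, together with $\La_{n_2,0}$ and
$\La_{0,n_3}$;
\item[] $r_0.\La_{m_2,m_3}$ with $0\le m_i<n_i$;
\item[] $r_2.\La_{-m_2-2,m_3}$ and $r_3.\La_{m_2,-m_3-2}$ with $0\le m_i\le n_i-2$.
\end{itemize}
For $\La=\La_{m_2,m_3}$ and $j=m_2-m_3$, we have
$(\La+\widehat\rho|z)=jz_0/2+(m_3+1)z_1$, as one checks on the basis
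$\al_1,\al_2^\vee,\al_3^\vee$. So the sum of the translates of $\sigma_\La$ by
$\ZZ\al_3^\vee$ is
\[
q^{j^2/4\nu}e(jz_0/2)\,\Phi_1^{[n_3;m_3+1]}(\tau,z_1,z_2).
\]
The \emph{$P$-modification} replaces $\Phi_1$ here by $\tph_1=F_1$. The remaining
translations are the multiples of $\al_2^\vee-\al_3^\vee=(2,0,-2)$. They fix
$F_1$ by Proposition \ref{key}(a), so summing over them gives $\Theta_{j,\nu}F_1$.
Hence the modification of $B_\La$ is
\[
P_j=p_j-p_j\circ r_2,\qquad\text{where}\quad
p_j=\Theta_{j,\nu}(\tau,z_0)\,F(\tau,z_1,z_2),\quad j\in\ZZ/2\nu\ZZ.
\]
The modification of $B_{r.\La}$ is $rP_j$. The \emph{$Q$-modification} is defined
in the same way with the indices $2$ and $3$ interchanged. It therefore suffices
to treat the $P$-modification, provided that we allow both $\gamma=\al_3$ and
$\gamma=\al_2$ in \eqref{QHR}.

\begin{lemma}\label{Pspan}
For the weights of the four families, the numerators $\widetilde A_\La$ have the
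same span as the $P_j$. If $\La=\La_{m_2,m_3}$ and $m_2m_3=0$, then
$\widetilde A_\La\doteq P_{m_2-m_3}$.
\end{lemma}

\begin{proof}
By \eqref{theta} and Proposition \ref{key}(a), we have $p_j\circ r_3=-p_j$,
$p_j\circ r_\theta r_2=p_{-j}$, and $t_{\theta,0}p_j=p_{j-2n_3}$. Since
$r_0=t_\theta r_\theta$, it follows that
\begin{equation}\label{refl}
r_2P_j=r_3P_j=-P_j,\qquad r_\theta P_j=-P_{-j},\qquad r_0P_j=-P_{-j-2n_3}.
\end{equation}
So every $\widetilde A_\La$ is a linear combination of the $P_j$.

Let $\La=\La_{m_2,m_3}$ with $m_2m_3=0$, so that $j=m_2-m_3$ runs over
$[-n_3,n_2]$. Then $(\La|\theta)=-(n_3m_2+n_2m_3)/\nu$ and
$(\La|\al_0)=K-(\La|\theta)$. Hence $\theta$ can be integrable only if $j=0$, and
$\al_0$ only if $j=-n_3$ or $n_2$. By \eqref{refl}, the extra reflection then
merely doubles $P_j$. Thus $\widetilde A_\La\doteq P_j$.

To obtain the other residues modulo $2\nu$, let
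$\La=r_0.\La_{n_2-1-d_2,\,n_3-1-d_3}$ with $0\le d_i<n_i$ and $d_2d_3=0$. By
\eqref{refl} the modification of $B_\La$ is $-P_{\nu+d_2-d_3}$. Here
$(\La|\theta)=1-(n_3d_2+n_2d_3)/\nu$, and $(\La|\al_0)<-1$, so $\al_0$ is not
integrable and $(\La|\al_1)=-1-(\La|\al_0)\neq0$. If $\theta$ is integrable, then
$(\La|\theta)\neq0$; otherwise the highest weight vector would be killed by the
lowest root vector of $\fg$, hence by all of $\fg$. This forces $d_2=d_3=0$, and
then $r_\theta$ merely doubles $P_\nu$. Thus
$\widetilde A_\La\doteq P_{\nu+d_2-d_3}$, where the index runs over the integers
strictly between $n_2$ and $2\nu-n_3$.
\end{proof}

\begin{theorem}\label{thbig}
The following holds for each of the two modifications.
\begin{enumerate}
\item[(a)] The modified supercharacters of the $\wg$-modules $L(\La)$ of the four
families span an $SL_2(\ZZ)$-invariant space, for the action of weight $0$ and
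index $\frac K2(z|z)$.
\item[(b)] The modified characters and supercharacters of the corresponding
modules $H(\La)$ and $H^\tw(\La)$ span an $SL_2(\ZZ)$-invariant space, for the
action of weight $0$ and index $\frac14\big((n_2-1)y_2^2+(n_3-1)y_3^2\big)$. The
weights $\La_{m_2,m_3}$ with $m_2m_3=0$, $0\le m_i<n_i$, already give the whole
space.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{key}(b) with $M=1$, the span of the $p_j$ is stable under
$|_{3/2}S$ and $|T$. These operators commute with $r_2$, so the same holds for
the $P_j$. The superdenominator
\[
\widehat R^-\doteq\eta^4\,\vartheta_{11}(x)\,\vartheta_{11}(y_2)\,\vartheta_{11}(y_3)
\Big/\prod_{\pm,\pm}\vartheta_{11}\Big(\frac{x\pm y_2\pm y_3}2\Big)
\]
is fixed up to constants by $S$ and $T$ in weight $\frac32$ and index $0$. Now
(a) follows from Lemma \ref{Pspan}.

For (b), by \eqref{QHR} and \eqref{refl} we must restrict $t_{a,b}P_j$ to $x=0$.
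Here $a=-\theta/2$ if $\ep'=\half$, $a=\xi-\theta/2$ if $\ep'=0$, $b=2\ep\xi$, and
$\xi=(0,\half,\half)$ or $(1,\half,-\half)$. In all cases
\[
\nu a_0\in\{n_3,\,n_3+\nu\},\qquad b_0\in\ZZ,\qquad
(a_1,a_2)\equiv(\ep',\ep'),\quad(b_1,b_2)\equiv(\ep,\ep)\pmod{\ZZ^2}.
\]
Hence $t_{a,b}p_j\doteq\Theta_{k,\nu}\Psi_{(\ep',\ep'),(\ep,\ep)}$, where
$k=j+\nu a_0$. The reflection $r_2$ changes $a$ and $b$ by elements of
$\ZZ\al_2^\vee$. Translations by such elements fix $p_j$, and
$\pr{\al_2^\vee}{b}\in\{0,n_2\}$. So $t_{r_2a,r_2b}p_j=t_{a,b}p_j$ by
\eqref{rules}, and therefore $t_{a,b}P_j=t_{a,b}p_j-(t_{a,b}p_j)\circ r_2$.

On $x=0$ the reflection $r_2$ negates $z_0=y_2$ and interchanges $z_1$ and $z_2$,
in which $\Psi_{(\ep',\ep'),(\ep,\ep)}$ is symmetric. Thus the restriction of
$t_{a,b}P_j$ is a non-zero multiple of
\begin{equation}\label{bigchar}
(\Theta_{k,\nu}-\Theta_{-k,\nu})(\tau,y_2)\;
\Psi_{(\ep',\ep'),(\ep,\ep)}\Big(\tau,\frac{y_3+y_2}2,\frac{y_3-y_2}2\Big).
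\end{equation}
For $-n_3<j<n_2$, the index $k$ runs over the integers in $(0,\nu)$ or in
$(\nu,2\nu)$. In either case the first factor runs over a basis of the odd theta
functions of degree $\nu$. By Lemma \ref{Pspan}, this proves the last claim of
(b), and shows that the numerators of a sector span the same space as the
functions \eqref{bigchar}, $k\in\ZZ$.

The space of odd theta functions is stable under $|_{1/2}S$ and $|T$. By
Proposition \ref{key} with $M=1$, the second factors are permuted, up to
constants, exactly as the denominators in \eqref{den}. The weight of the
quotients is $\frac12+1-\frac32=0$, and their index is
$\frac14(n_2y_2^2+n_3y_3^2)-\frac14(y_2^2+y_3^2)$.
\end{proof}

\end{document}
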